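\documentclass{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\bm{E}}
\newcommand{\prob}{\bm{P}}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\del}{\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Anomalous diffusion in cellular flows]{A short proof of anomalous diffusion in fast cellular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer and Novikov proved that, on intermediate time scales, the variance of a tracer particle in a fast cellular flow grows like $\sqrt t$, up to a logarithmic factor.
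We give a short, self-contained proof by applying It\^o's formula to a few explicit functions.
The main step compares the variance with the expected local time of the stream function on the separatrix.
The argument also replaces the logarithm in the lower bound by its square root.
\end{abstract}
\maketitle

\section{Introduction}

A particle diffusing in a strong array of vortices is trapped inside cells for long periods, and travels only while it is close to their boundaries.
Before homogenization takes over, this makes its variance grow sublinearly in time~\cite{Young88,YPP89}.
A rigorous estimate of this growth was obtained by Iyer and Novikov~\cite{IN16}.
Our aim is to prove a slightly stronger form of their estimate (Theorem~\ref{thmMain}) using only elementary stochastic calculus.

\subsection{The long time behaviour}
Let $W$ be a planar Brownian motion, let $A>0$ be the P\'eclet number, and let $X$ solve
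\begin{equation}\label{eqnSDE}
  dX_t=-Av(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0=x,
\end{equation}
where
\[
  v=(-\del_2h,\del_1h)\qquad\text{and}\qquad h(x)=\sin x_1\sin x_2 .
\]
The \emph{separatrix} $\{h=0\}$ is the union of the lines $\{x_j\in\pi\Z\}$, $j=1,2$.

For fixed $A$, the diffusive rescaling of $X$ converges to a Brownian motion~\cite{BLP78}, whose diffusivity is of order $\sqrt A$ when $A$ is large.
This order comes from a layer of width $1/\sqrt A$ around the separatrix, in which the dynamics reduce to a heat equation.
The reduction goes back to Childress~\cite{Childress79} (see also~\cite{RBDH87,Shraiman87}), and rigorous treatments can be found in~\cite{FP94,Koralov04,NPR05}.

\subsection{The intermediate time behaviour}
For $t\leq1$, and particles released in this layer, the variance obeys the following bounds.

\begin{theorem}\label{thmMain}
Fix $N>0$ and put $\delta=N/\sqrt A$.
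There is a constant $c>0$, depending only on $N$, such that if $\delta$ is small enough and
\begin{equation}\label{eqnRange}
  c\,\delta^2\abs{\ln\delta}\leq t\leq1,
\end{equation}
then for every $x$ with $\abs{h(x)}<\delta$ we have
\begin{equation}\label{eqnMain}
  \frac{\sqrt t}{c\,\delta\abs{\ln\delta}^{1/2}}
  \leq\E^x\abs{X_t-x}^2
  \leq\frac{c\sqrt t}{\delta}.
\end{equation}
\end{theorem}

Theorem~1.1 of~\cite{IN16} has the same upper bound.
Its lower bound has $\abs{\ln\delta}$ in place of $\abs{\ln\delta}^{1/2}$, and its range is $(\delta\abs{\ln\delta})^2\ll t\leq T$ for some $T>0$.
It is therefore contained in Theorem~\ref{thmMain}, with $T=1$.

The proof in~\cite{IN16} estimates the distribution of the time taken to cross the boundary layer $n$ times.
This involves separate barriers for edges and corners, a Laplace transform bound on the return time, convolution inequalities, and known results on the cell problem.
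These crossing estimates were later adapted in~\cite{IZ22} to bound mixing times.
In another direction, \cite{HKP16,HIKNP18} show that $X$, suitably rescaled, converges in law to a Brownian motion time changed by a local time.
For $t=A^{-\alpha}\ln A$ with $0<\alpha<1$, the spatial scale in~\cite{HIKNP18} agrees with the lower bound in~\eqref{eqnMain}.
We use none of these results.

\subsubsection{A heuristic explanation}
The process $\sqrt A\,h(X)$ does not feel the drift directly, and resembles a Brownian motion run at speed $A$.
Its local time at $0$ should thus be about $\sqrt{At}$, apart from a logarithmic loss due to the time spent near cell corners.
In one unit of this local time the particle should pass a few cell edges, choosing its direction at random.
The variance should then also be about $\sqrt{At}$.

\subsubsection{The idea behind the proof}
Fold the plane onto one cell by reflections, let $y=\sqrt A\abs h$, and let $\theta\in\R/8\Z$ be the circulation coordinate along the cell boundary.
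Near the separatrix the generator is approximately
\[
  A\abs{\grad h}^2(\del_\theta+\del_y^2).
\]
This operator annihilates the classical separated solutions $e^{ik\pi\theta/4-\mu_ky}$, where $\mu_k^2=-ik\pi/4$, and the degeneracy of $\grad h$ at corners does not affect this.
We write down an explicit smooth extension of $e^{i\pi\theta/4}$ to the plane, for which the error is bounded uniformly in $A$.
We then multiply these solutions by a phase that records the grid lines last visited by $X$.
It\^o's formula now balances the jumps of the phase against the local time.
The mode $k=1$ bounds the number of jumps from above, and the modes $k=1,2$ together bound it from below.
The logarithm enters only when we estimate the local time itself.

Two ideas are borrowed from~\cite{IN16}.
These are the use of mirror symmetry to reduce the variance to a count of crossings, and the use of the logarithm of the unstable coordinate as a barrier at a corner.
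The role of local time as the clock of the motion comes from~\cite{HKP16,HIKNP18}.
What we add is the direct comparison in Lemma~\ref{lmaCompare}, and a single global Lyapunov function in Section~\ref{sxnLocalTime}.
Both rely on the explicit form of $h$.

\subsection{Plan of this paper}
Section~\ref{sxnMain} deduces Theorem~\ref{thmMain} from three lemmas.
The central one compares crossings with local time, and is proved in Section~\ref{sxnCompare}.
Section~\ref{sxnLocalTime} estimates the local time, and Section~\ref{sxnVariance} relates the variance to the number of crossings.

\section{Proof of the main theorem}\label{sxnMain}

Throughout we assume $A\geq100$ and write $\E,\prob$ for $\E^x,\prob^x$.
The letter $C$, and the constants implied by $O(\cdot)$, are absolute, and may change between occurrences.
Let $L=\lap-Av\cdot\grad$ be the generator of $X$, and set
\begin{gather*}
  a=\cos x_1,\qquad b=\cos x_2,\qquad p=1-a^2,\qquad q=1-b^2,\\
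  y=\sqrt A\,\abs h,\qquad\Lambda=\ln(1+A).
\end{gather*}
We abbreviate $y(X_s)$ to $y_s$, and similarly for other functions on the plane.
Direct computation gives
\begin{gather}
  \label{eqnDrift}
  v\cdot\grad a=pb,\qquad v\cdot\grad b=-qa,\qquad Lh=-2h,\\
  \label{eqnGrad}
  pq=h^2,\qquad\abs{\grad h}^2=a^2q+b^2p=p+q-2h^2\leq1 .
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We first define the crossings.
For $j\in\{1,2\}$, let $K_j(0)=\lfloor x_j/\pi\rfloor$.
Keep $K_j$ constant until the first time that $\abs{X_j-\pi K_j}=\pi$, reset it to $X_j/\pi$ at that time, and repeat.
Then $K_j$ is adapted and right continuous, and has jumps of size $\pm1$, which do not accumulate because $X$ is continuous.
Moreover,
\begin{equation}\label{eqnK}
  \abs{X_j(s)-\pi K_j(s)}<\pi\qquad\text{for all }s\geq0 .
\end{equation}
Let $n_t$ be the number of jumps of $K_1$ in $[0,t]$ plus the number of jumps of $K_2$ in $[0,t]$.
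By symmetry, these jumps are uncorrelated, and this yields our first lemma.

\begin{lemma}\label{lmaVariance}
For all $x\in\R^2$ and $t\geq0$ we have $\E n_t<\infty$ and
\[
  \abs[\Big]{\bigl(\E\abs{X_t-x}^2\bigr)^{1/2}-\pi(\E n_t)^{1/2}}\leq3\pi .
\]
\end{lemma}

Next, let $\ell$ be the local time at $0$ of the continuous semimartingale $\sqrt A\,h(X)$.
By Tanaka's formula~\cite[Chapter~VI, \S1]{RY99}, $\ell$ is a continuous nondecreasing process with $\ell_0=0$, the measure $d\ell$ is carried by $\{s:y_s=0\}$, and
\begin{equation}\label{eqnTanaka}
  dy_s=-2y_s\,ds+\sqrt{2A}\,\sign(h)\grad h\cdot dW_s+d\ell_s .
\end{equation}
Here $\sign(0)=-1$, and we used $Lh=-2h$.
In particular $\E\ell_t<\infty$.

\begin{lemma}\label{lmaCompare}
For all $x\in\R^2$ and $t\leq1$ we have
\[
  \E n_t\leq C(1+\E\ell_t)\qquad\text{and}\qquad\E\ell_t\leq C(1+\E n_t).
\]
\end{lemma}

\begin{lemma}\label{lmaLocalTime}
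If $\abs{h(x)}<\delta$ and $t\leq1$, then
\[
  \frac19\sqrt{\frac{At}{\Lambda}}-N-1\leq\E\ell_t\leq3\sqrt{N^2+2At}.
\]
\end{lemma}

Assume these lemmas for now.
By the first two, $1+\E\abs{X_t-x}^2$ and $1+\E\ell_t$ agree up to an absolute constant factor.
The third then gives
\begin{equation}\label{eqnFinal}
  \frac1C\sqrt{\frac{At}{\Lambda}}-C(1+N)
  \leq\E\abs{X_t-x}^2
  \leq C\bigl(1+N+\sqrt{At}\bigr).
\end{equation}
Now $\sqrt A=N/\delta$, and $\Lambda\leq3\abs{\ln\delta}$ when $\delta$ is small.
Thus~\eqref{eqnRange} implies $At\geq At/\Lambda\geq cN^2/3$.
For $c=c(N)$ large, the additive constants in~\eqref{eqnFinal} can therefore be absorbed, and~\eqref{eqnMain} follows.
\end{proof}

\section{Crossings and the local time}\label{sxnCompare}

This section proves Lemma~\ref{lmaCompare}.
We construct the test functions first, and then use them to count crossings.

\subsection{The test functions}
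Define
\[
  Z=\sqrt2\Bigl(\sin\frac{\pi a}4\cos\frac{\pi b}4+i\cos\frac{\pi a}4\sin\frac{\pi b}4\Bigr).
\]
This is a smooth function of $(a,b)\in[-1,1]^2$, and does not depend on $A$.
The separatrix corresponds to the boundary of this square, where
\begin{equation}\label{eqnZ}
  Z=a\,e^{i\pi ab/4}\quad\text{if }a=\pm1,
  \qquad\qquad
  Z=ib\,e^{-i\pi ab/4}\quad\text{if }b=\pm1 .
\end{equation}
For $k\in\{1,2\}$ let $\mu_k=(1-i)\sqrt{k\pi/8}$, so that $\mu_k^2=-ik\pi/4$ and $\re\mu_k>0$.

\begin{lemma}\label{lmaMode}
For $k\in\{1,2\}$, the process $F_s=Z_s^k\,e^{-\mu_ky_s}$ satisfies
\[
  dF_s=-\mu_kZ_s^k\,d\ell_s+O(1)\,ds+dM_s,
\]
where $M$ is a stochastic integral against $W$ whose integrand is bounded for fixed $A$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eqnRotation}
  -v\cdot\grad Z=\frac{i\pi}4\abs{\grad h}^2Z+O(h^2).
\end{equation}
By~\eqref{eqnDrift}, the left hand side is $qa\,\del_bZ-pb\,\del_aZ$.
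If $a=\pm1$ then $p=0$, and by~\eqref{eqnZ} this equals $i\pi qZ/4$.
If $b=\pm1$ then $q=0$, and it equals $i\pi pZ/4$.
In view of~\eqref{eqnGrad}, the remainder in~\eqref{eqnRotation} is thus a smooth function of $(a,b)$ that vanishes on the boundary of the square.
Integrating its mixed derivative over the rectangle spanned by $(a,b)$ and a nearest corner bounds it by $C(1-\abs a)(1-\abs b)\leq Cpq=Ch^2$.
This proves~\eqref{eqnRotation}.

Since $\lap(Z^k)=O(1)$, equation~\eqref{eqnRotation} and the choice of $\mu_k$ give
\[
  L(Z^k)+\mu_k^2A\abs{\grad h}^2Z^k=O(1+y^2).
\]
Also, $\grad a\cdot\grad h=-ah$ and $\grad b\cdot\grad h=-bh$, so $\sqrt A\,\grad(Z^k)\cdot\grad h=O(y)$.

Now apply It\^o's formula to $F$, using~\eqref{eqnSDE} and~\eqref{eqnTanaka}.
The $d\ell$ term is as stated, because $y=0$ on the support of $d\ell$.
The coefficient of $ds$ is
\[
  e^{-\mu_ky}\Bigl(L(Z^k)+\mu_k^2A\abs{\grad h}^2Z^k+2\mu_kyZ^k
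  -2\mu_k\sqrt A\,\sign(h)\,\grad(Z^k)\cdot\grad h\Bigr).
\]
Its modulus is at most $C(1+y^2)e^{-y\re\mu_k}\leq C$.
\end{proof}

\subsection{Counting crossings}

\begin{proof}[Proof of Lemma~\ref{lmaCompare}]
Define the unit complex number
\[
  w_s=\frac{(-1)^{K_1(s)}+i(-1)^{K_2(s)}}{\sqrt2},
\]
and for $k\in\{1,2\}$ put
\[
  I_k=\int_0^t(\bar w_sZ_s)^k\,d\ell_s,
  \qquad
  J_k=\sum_{0<s\leq t}(\bar w_s^k-\bar w_{s-}^k)Z_s^k .
\]
The process $w$ is piecewise constant, and jumps only when $y_s=0$.
Therefore, with $F$ as in Lemma~\ref{lmaMode},
\[
  \bar w_t^kF_t-\bar w_0^kF_0=J_k+\int_0^t\bar w_{s-}^k\,dF_s .
\]
The left hand side is $O(1)$.
Since $\ell$ is continuous and $t\leq1$, taking expectations and using Lemma~\ref{lmaMode} gives
\begin{equation}\label{eqnBalance}
  \E J_k=\mu_k\E I_k+O(1).
\end{equation}
All terms here are integrable, because $\abs Z=1$ on the separatrix, and so
\begin{equation}\label{eqnTrivial}
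  \abs{I_k}\leq\ell_t\qquad\text{and}\qquad\abs{J_k}\leq2n_t .
\end{equation}

We next obtain two pathwise inequalities in the opposite direction.
Suppose $X_j(s)\in\pi\Z$, and set $u=a_s$ if $j=1$, and $u=ib_s$ if $j=2$.
By~\eqref{eqnK} we have $X_j(s)=\pi K_j(s)$, and so $w_s$ makes an angle of $\pi/4$ with $u$.
By~\eqref{eqnZ}, $Z_s$ makes an angle of at most $\pi/4$ with $u$.

If $K_j$ jumps at time $s$, it contributes $\sqrt2\,u$ to $w_s-w_{s-}$.
Hence it contributes $\sqrt2\re(\bar uZ_s)\geq1$ to $\re J_1$, and summing over all jumps gives
\begin{equation}\label{eqnJ}
  n_t\leq\re J_1 .
\end{equation}
Further, whenever $X_s$ is on the separatrix, the unit complex number $\zeta=\bar w_sZ_s$ has real part $r\in[0,1]$.
Thus $\re(2\zeta-\zeta^2)=1+2r(1-r)\geq1$, and integrating against $d\ell$ gives
\begin{equation}\label{eqnI}
  \ell_t\leq\re(2I_1-I_2).
\end{equation}

Combining~\eqref{eqnJ} and~\eqref{eqnI} with~\eqref{eqnBalance} and~\eqref{eqnTrivial}, we conclude that
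\[
  \E n_t\leq\abs{\E J_1}\leq C(1+\E\ell_t)
  \quad\text{and}\quad
  \E\ell_t\leq2\abs{\E I_1}+\abs{\E I_2}\leq C(1+\E n_t).\qedhere
\]
\end{proof}

\section{The size of the local time}\label{sxnLocalTime}

Here we prove Lemma~\ref{lmaLocalTime}.
Both bounds use the identity
\begin{equation}\label{eqnYSquared}
  L(y^2)=2A\abs{\grad h}^2-4y^2=2A(p+q)-8y^2,
\end{equation}
which follows from~\eqref{eqnDrift} and~\eqref{eqnGrad}.
For the lower bound we must also compensate for the vanishing of $p+q$ at cell corners.
The next lemma does this, at the cost of a factor $\Lambda$.

\begin{lemma}\label{lmaLyapunov}
There is a smooth periodic function $\Phi$ on $\R^2$ such that
\[
  0\leq\Phi\leq\Lambda(2+y^2)\qquad\text{and}\qquad L\Phi\geq A-8\Lambda y^2 .
\]
\end{lemma}

\begin{proof}
Let $m=ab$.
At a corner, the unstable direction of the drift is $x_1$ if $m=1$, and $x_2$ if $m=-1$.
Accordingly we set
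\[
  g_1=\ln(1+Ap),\qquad g_2=\ln(1+Aq),\qquad G=(1+m)g_1+(1-m)g_2 .
\]
Note that $0\leq g_j\leq\Lambda$ and $0\leq G\leq2\Lambda$.

Since $\abs{\grad p}^2\leq4p$, we have $\abs{\grad g_1}^2\leq4A^2p/(1+Ap)^2\leq A$.
Using $Lp=2-4p+2Amp$ and $1+Amp\geq m(1+Ap)$, we get
\[
  Lg_1=\frac{2A(1+Amp)-4Ap}{1+Ap}-\abs{\grad g_1}^2\geq A(2m-1)-4 .
\]
In the same way, $Lq=2-4q-2Amq$ gives $\abs{\grad g_2}^2\leq A$ and $Lg_2\geq A(-2m-1)-4$.
Moreover,
\[
  Lm=-2m+A(q-p),\qquad\abs{\grad m}=\abs{\grad h}\leq1,\qquad m^2\geq1-(p+q).
\]
Therefore
\begin{align*}
  LG&=(1+m)Lg_1+(1-m)Lg_2+(g_1-g_2)Lm+2\grad m\cdot\grad(g_1-g_2)\\
    &\geq A(4m^2-2)-8-\Lambda\bigl(2+A(p+q)\bigr)-4\sqrt A\\
    &\geq A-2\Lambda A(p+q).
\end{align*}
The last step used $\Lambda\geq4$ and $8+2\Lambda+4\sqrt A\leq A$, both of which hold for $A\geq100$.
By~\eqref{eqnYSquared}, the function $\Phi=G+\Lambda y^2$ has the required properties.
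\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaLocalTime}]
We have $y_0<N$, and $L(y^2)\leq2A$ by~\eqref{eqnYSquared}.
Hence $(\E y_s)^2\leq\E y_s^2\leq N^2+2At$ for $s\leq t$, and~\eqref{eqnTanaka} gives
\[
  \E\ell_t\leq\E y_t+2\int_0^t\E y_s\,ds\leq3\sqrt{N^2+2At}.
\]

For the lower bound, let $R=2(N+\E\ell_t)$ and $\tau=t\wedge\inf\{s\geq0:y_s=R\}$.
By~\eqref{eqnTanaka} and optional stopping,
\[
  R\,\prob(\tau<t)\leq\E y_\tau\leq N+\E\ell_t=\frac R2,
\]
and so $\E\tau\geq t/2$.
Since $y_s\leq R$ for $s\leq\tau$, and $\tau\leq1$, Lemma~\ref{lmaLyapunov} and It\^o's formula give
\[
  \Lambda(2+R^2)\geq\E\Phi(X_\tau)-\Phi(x)=\E\int_0^\tau L\Phi(X_s)\,ds
  \geq\frac{At}2-8\Lambda R^2 .
\]
Thus $At/\Lambda\leq4+18R^2$, which implies $\sqrt{At/\Lambda}\leq9(1+N+\E\ell_t)$.
\end{proof}

\section{The variance bound}\label{sxnVariance}

Only Lemma~\ref{lmaVariance} remains.
Its proof is the reflection argument of~\cite[Section~2]{IN16}, applied to the jumps of $K=(K_1,K_2)$.

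\begin{proof}[Proof of Lemma~\ref{lmaVariance}]
Fix $j$, and let $T_1<T_2<\cdots$ be the jump times of $K_j$.
Let $D_k=\pm1$ be the $k$th jump if $T_k\leq t$, and let $D_k=0$ otherwise.

Reflection in any line $\{x_j=\pi l\}$, $l\in\Z$, preserves the vector field $v$, and so maps solutions of~\eqref{eqnSDE} to solutions driven by another Brownian motion.
At time $T_k$ the process $X$ lies on such a line.
By the strong Markov property and uniqueness in law, the path after time $T_k$ has the same conditional law, given $\mathcal F_{T_k}$, as its mirror image in that line.
This reflection leaves $T_{k+1}$ unchanged and reverses the sign of $D_{k+1}$.
Hence $\E(D_{k+1}\mid\mathcal F_{T_k})=0$ for every $k\geq1$.
As $D_1,\dots,D_k$ are $\mathcal F_{T_k}$-measurable, the $D_k$ are pairwise orthogonal, and
\[
  \E\abs{K_j(t\wedge T_k)-K_j(0)}^2=\sum_{l=1}^k\prob(T_l\leq t).
\]
By~\eqref{eqnK}, the random variable on the left is at most $(2+\sup_{s\leq t}\abs{X_s-x}/\pi)^2$, which is integrable because $v$ is bounded.
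Letting $k\to\infty$ and summing over $j$, we obtain
\[
  \E\abs{K(t)-K(0)}^2=\E n_t<\infty .
\]
Finally, \eqref{eqnK} shows that $X_t-x$ and $\pi(K(t)-K(0))$ differ by at most $2\sqrt2\,\pi\leq3\pi$.
The triangle inequality in $L^2$ completes the proof.
\end{proof}

\end{document}
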